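# On the Optimal Width of Geometrically Local QAC Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

A 2D-QAC circuit places its qubits on a grid with $w$ rows and arbitrarily many columns, and applies generalized Toffoli gates to horizontal and vertical intervals. Dong, Ou, and Yao showed that exact PARITY at depth $d$ needs width $\Omega(n^{1/(6d+1)})$, and that width $n^{O(1/d)}$ suffices. We determine the constant in the exponent for bounded-error computation. For fixed $d\ge4$, the optimal width lies between $\widetilde\Omega(n^{1/\lfloor d/2\rfloor})$ and $O(n^{1/(\lfloor d/2\rfloor-1)})$, so the exponent is asymptotic to $2/d$. The lower bound allows arbitrarily entangled ancillas and also holds for MAJORITY and MOD. For approximate nekomata synthesis, the optimal width is $\widetilde\Theta(n^{1/\lfloor d/2\rfloor})$ at every fixed depth $d\ge2$.

The lower bounds rest on a growth estimate for sums of separated observables, which costs a factor $O(w\log 2w)$ for every two layers. The earlier estimate costs $O(w^3)$ for each layer. The upper bounds use an encoded qubit that can interact with many neighbors in a single layer.

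## 1 Introduction

A shallow circuit of bounded-arity gates cannot make one output qubit depend on many input bits. Moore's class $\mathsf{QAC}^0$ escapes this limitation by allowing Toffoli gates of any arity [Moo99]. His question of whether it contains PARITY was answered negatively in 2026 [Ope26], and an exponential lower bound on the number of gates is now known [Jer26]. With exponentially many gates, constant depth does suffice [Ros21, GMW26].

Dong, Ou, and Yao [DOY26] identified a resource that still matters when the number of gates is unlimited. They placed the qubits on a grid, confined each gate to an interval of a row or column, and bounded only the number of rows, called the *width*. They proved that exact PARITY at depth $d$ needs width $n^{\Theta(1/d)}$. The constants in their two exponents are far apart, so the depth needed at a given width is known only up to a large constant factor. We ask:

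> How many layers does it take to multiply the number of inputs by the width?

We show that the answer is two.

### 1.1 Main results

In this subsection $d$ is fixed, $k=\lfloor d/2\rfloor$, and the number of ancillas is unrestricted. *Advice* means that the ancillas may start in any input-independent state.

**Theorem 1.1** (Informal version of Theorems 3.5 and 4.2). *For $d\ge2$, computing PARITY, MAJORITY, or MOD with bounded error at depth $d$ requires width $\Omega(n^{1/k}/\log n)$, even with advice. For PARITY:*

- *width $O(n^{1/(k-1)})$ suffices with zero ancillas, for $d\ge4$;*
- *width $O(n^{1/k})$ suffices with advice, for odd $d\ge3$.*

For PARITY the lower bound holds even on uniformly random inputs. It also applies to exact computation, where it multiplies the exponent of [DOY26] by more than twelve.

A nekomata is a cat state whose two branches may carry different garbage. For these states we find the exponent at every depth.

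**Theorem 1.2** (Informal version of Theorems 3.6 and 4.3). *For $d\ge2$, the optimal width for approximately synthesizing an $n$-nekomata at depth $d$ is $\widetilde\Theta(n^{1/k})$. The lower bound also holds for cat states, and three additional layers turn the construction into a clean cat-state synthesis.*

| Task | Lower bound in [DOY26] | Lower bound here | Upper bound here |
|---|---|---|---|
| PARITY | $n^{1/(6d+1)}$, exact only | $n^{1/k}$ | $n^{1/(k-1)}$ |
| PARITY with advice, $d$ odd | – | $n^{1/k}$ | $n^{1/k}$ |
| MAJORITY | $n^{1/(12d+2)}$, exact only | $n^{1/k}$ | – |
| MOD | $n^{1/(6d+1)}$, exact only | $n^{1/k}$ | – |
| Cat state | $n^{1/(3d+1)}$ | $n^{1/k}$ | $n^{1/\lfloor(d-3)/2\rfloor}$ |
| Nekomata | – | $n^{1/k}$ | $n^{1/k}$ |

*Table 1: Width bounds at depth $d$, omitting logarithmic factors. The upper bounds in [DOY26] are $n^{O(1/d)}$ with an unspecified constant.*

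At polynomial width, these results determine the depth of PARITY to within two layers (Corollary 4.4). For example, at width $n^{0.03}$ the least depth is 68, 69, or 70 for large $n$. The earlier lower bound gives depth at least 6.

We do not remove this additive gap, and we give no matching construction for MAJORITY or MOD. Our constructions have arbitrarily small but nonzero error, so they do not replace the exact constructions of [DOY26].

### 1.2 Technique Overview

**Pairing the layers.** Following [DOY26], we track a sum of observables supported on disjoint intervals of columns. Vertical gates preserve this form at no cost. Since the gates within a layer commute, two consecutive layers can be reordered as vertical, horizontal, horizontal, vertical. We show that the two horizontal layers together cost only about one factor of $w$.

**The effect of one cut.** At most $w$ gates of a layer cross a given cut between columns. Seen through the neighboring layer, they are essentially reflections about depth-one states on different rows. We bound their joint effect on a sum of $m$ terms by $O(\sqrt{wm\log(2wm)})$, in two steps.

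- An inequality derived from quantum group testing replaces $w$ commuting reflections by a single projector, at a cost of $O(\sqrt w)$.
- A variance bound for depth-one states shows that this projector contributes $O(\sqrt{m\log(2wm)})$.

We then restore the cuts in dyadic order. Assigning cost $m^{2/3}$ to $m$ terms makes the sum over scales converge.

**Upper bounds from an encoded qubit.** Rosenthal's nekomata circuit [Ros21] begins with many parallel column reflections. With the right parameters, this layer is an exact Hadamard gate on a two-dimensional subspace. Every row then gives separate access to the encoded qubit. A tree of such qubits needs one vertical and one horizontal layer per level.

### 1.3 Related Works

**Width lower bounds.** The closest work is [DOY26], which introduced the model, the use of separated observables, and part (a) of our Lemma 3.4. We know of no later improvement to its width bounds.

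**PARITY and $\mathsf{QAC}^0$.** OpenAI proved that PARITY is not in $\mathsf{QAC}^0$ [Ope26]; see [GMV26] for an exposition. Gretta and Joshi extended the result to advice of unlimited size [GJ26]. Jeronimo proved that $\exp(\Omega(n^{1/q}))$ gates are needed, where $q=10\cdot2^{d-2}-9$ [Jer26]. These theorems do not bound the width of a grid of unrestricted length. Kintali showed that depth three with product ancillas has exponentially small correlation with PARITY at any size (see [Jer26, Section 1.4]). Hence the depth-four case of Theorem 4.2 has optimal depth.

**$\mathsf{QAC}^0$ upper bounds.** Rosenthal gave exponential-size approximate circuits [Ros21], and Grier, Morris, and Wu made them exact [GMW26]. Our column gates are Rosenthal's. What is added here is their use as a reusable encoded Hadamard gate, together with the two-layer schedule.

**Tools.** The weights in Lemma 3.8 come from Belovs's adversary solution for combinatorial group testing [Bel15]. The proof of Lemma 3.4 follows the pattern of tensorization arguments for maximal correlation [BG16]. The commutator in Theorem 3.5 is the spectral sensitivity of [ABK+21], up to normalization.

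## 2 Preliminaries

### 2.1 Notation

Logarithms are base two. From here on, $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants unless stated otherwise, and
$$s=w\log(2w).$$
Operator norms are written $\|\cdot\|$, and a contraction has norm at most one. For a projector $P$, put $P^\perp=I-P$. If $H$ is Hermitian, then $\|[P,H]\|=\|P^\perp HP\|$.

When $\psi$ is a state on some of the qubits, $\langle\psi|A|\psi\rangle$ denotes the resulting operator on the other qubits. Its norm is at most $\|A\|$.

We write $\mathrm{MAJ}_n(x)=\mathbf 1\{|x|>n/2\}$ and $\mathrm{MOD}_{r,n}(x)=\mathbf 1\{r\text{ divides }|x|\}$.

### 2.2 Circuit models

**Definition 2.1** ([DOY26]). A 2D-QAC circuit of width $w$ and length $h$ acts on the grid $[w]\times[h]$. Each of its $d$ layers consists of generalized Toffoli gates on pairwise disjoint intervals, each within one row or one column. Arbitrary one-qubit gates may be placed before, between, and after the layers.

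We use the reflection normal form [Ros21, DOY26]. Moving the one-qubit gates to the end gives
$$C=LU_d\cdots U_1,$$
where $L$ is a product of one-qubit unitaries. Each $U_j$ is a product of reflections $I-2|\eta\rangle\langle\eta|$ about product states on disjoint intervals. Conversely, every such expression is a depth-$d$ circuit.

From now on, *gate* and *layer* refer to this form. A layer $U$ is Hermitian, and it is the product of its commuting horizontal and vertical parts $U^{\mathrm h}$ and $U^{\mathrm v}$. A *one-layer state* on a set of qubits is obtained from a product state by a layer whose gates lie in that set.

A circuit computes $f$ with bounded error if measuring its output qubit gives $f(x)$ with probability at least $2/3$ for every $x$. Inputs may be placed anywhere, and garbage is unrestricted.

### 2.3 Cat states and nekomata

The cat state is $(|0^n\rangle+|1^n\rangle)/\sqrt2$. An $n$-nekomata is a state $(|0^n\rangle|\nu_0\rangle+|1^n\rangle|\nu_1\rangle)/\sqrt2$ with unit vectors $\nu_0,\nu_1$.

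Suppose a state has squared fidelity $p>1/2$ with a nekomata, or its target marginal has squared fidelity $p$ with the cat state. The norms $a_0,a_1\le1$ of its components on $0^n$ and $1^n$ then satisfy $a_0+a_1\ge\sqrt{2p}$. So each of these two outcomes has probability at least $(\sqrt{2p}-1)^2$.

## 3 Lower bounds on 2D-QAC

We first state the two main estimates and derive the lower bounds from them. Sections 3.4–3.6 prove the estimates.

### 3.1 Sums of separated observables

**Definition 3.1.** An *$m$-sum* is a sum of at most $m$ Hermitian contractions $H_i$ supported on pairwise disjoint sets $S_i$ of qubits.

- It is *separated* if the $S_i$ lie in pairwise disjoint intervals of columns.
- It is *columnar* if each $S_i$ lies within a single column.

A seminorm $\mathcal N$ on Hermitian operators is *$\kappa$-bounded* if $\mathcal N(H)\le\kappa m^{2/3}$ for every $m$ and every separated $m$-sum $H$.

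**Lemma 3.2** (Growth through two layers). *There is an absolute constant $K\ge1$ with the following property. Let $\mathcal N$ be $\kappa$-bounded, and let $U_1,U_2$ be layers of width $w$. If $H$ is an $m$-sum that is separated or has single-qubit terms, then*
$$\mathcal N(U_2U_1HU_1U_2)\le Ks^{1/3}\kappa\,m^{2/3}.$$

**Corollary 3.3.** *Let $\mathcal N$ be $\kappa$-bounded, let $W$ be a product of $2k\ge2$ layers, and let $H$ be an $n$-sum with single-qubit terms. Then $\mathcal N(WHW^\dagger)\le(Ks^{1/3})^k\kappa\,n^{2/3}$.*

*Proof.* By Lemma 3.2, composing a $\kappa$-bounded seminorm with conjugation by two layers gives a $Ks^{1/3}\kappa$-bounded seminorm. Apply this to the outer $k-1$ pairs of layers. Then apply the single-qubit case to the innermost pair. ∎

**Lemma 3.4** (One-layer states). *Let $H$ be an $m$-sum, and let $P=|\psi\rangle\langle\psi|\otimes I$ for a state $\psi$ on some of the qubits.*

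*(a) If $\psi$ is a product state, then $\|P^\perp HP\|\le\sqrt m$. In particular, $\|RHR-H\|\le2\sqrt m$ for every gate $R$.*

*(b) If $\psi$ is a one-layer state and $H$ is separated or columnar, then $\|P^\perp HP\|=O(\sqrt{m\log(2wm)})$.*

### 3.2 Lower bound for 2D-QAC functions

**Theorem 3.5.** *There is an absolute constant $K_1$ such that the following holds for every circuit of depth $d\ge2$ and width $w$, with arbitrary advice. Put $k=\lfloor d/2\rfloor$.*

*(a) If the circuit outputs the parity of a uniform $n$-bit input with probability at least $1/2+\varepsilon$, then $\varepsilon^3n\le(K_1s)^k$.*

*(b) If it computes $\mathrm{MAJ}_n$, or $\mathrm{MOD}_{r,n}$ with $2\le r\le n/4$, with bounded error, then $n\le(K_1s)^k$.*

*In particular, computing any of these functions with bounded error requires $w=\Omega(n^{1/k}/\log n)$.*

*Proof.* Append an empty layer if necessary, so that $d=2k+1$. Put $Z'=L^\dagger Z_{\mathrm{out}}L$, which acts on one qubit, and define
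$$\mathcal N(A)=\|[U_dAU_d,Z']\|.$$
Let $R$ be the gate of $U_d$ containing the output qubit, or the identity if there is none. The other gates of $U_d$ commute with $R$ and $Z'$. At most one term of an $m$-sum $A$ meets the output qubit, so Lemma 3.4(a) gives
$$\mathcal N(A)=\|[RAR,Z']\|\le\|[A,Z']\|+2\|RAR-A\|\le2+4\sqrt m.$$
Thus $\mathcal N$ is $6$-bounded.

Let $O=C^\dagger Z_{\mathrm{out}}C$. For $z\in\{0,1\}^n$, let $H_z=\sum_j(-1)^{z_j}X_j$ act on the input qubits. Corollary 3.3 yields
$$\|[H_z,O]\|\le\beta:=6(Ks^{1/3})^kn^{2/3}.$$

Let $g(x)$ be the expectation of $O$ on input $x$, and let $M_g$ be the diagonal matrix with entries $g(x)$. This matrix is obtained by averaging $Z^zOZ^z$ over uniform $z$ and taking the partial expectation in the advice state. For $H=\sum_jX_j$, we have
$$[H,Z^zOZ^z]=Z^z[H_z,O]Z^z.$$
Averaging and partial expectation do not increase the norm, so
$$\|[H,M_g]\|\le\beta. \tag{1}$$

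For (a), the hypothesis says that $\langle-^n|M_g|+^n\rangle=\mathbb E_x(-1)^{|x|}g(x)\ge2\varepsilon$. The two product states are eigenvectors of $H$ with eigenvalues $-n$ and $n$. Hence (1) gives $4\varepsilon n\le\beta$.

For (b), choose $t$ such that the function takes different values at weights $t$ and $t+1$. Take $t=\lfloor n/2\rfloor$ for MAJORITY, and a multiple of $r$ in $[n/4,n/2]$ for MOD. Across every edge between these two levels of the cube, $g$ changes by at least $2/3$, always in the same direction. There are $\binom nt(n-t)=\binom n{t+1}(t+1)$ such edges. The matrix element of $[H,M_g]$ between the uniform superpositions on the two levels therefore has modulus at least
$$\tfrac23\sqrt{(t+1)(n-t)}\ge n/5.$$
So $n/5\le\beta$.

Cubing these inequalities proves (a) and (b). For the last assertion, either $w>n$ or $s\le w\log(2n)$. ∎

### 3.3 Lower bound for 2D-QAC state synthesis

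**Theorem 3.6.** *There is an absolute constant $K_2$ with the following property. Apply a circuit of depth $d\ge2$ and width $w$ to a product state, and measure $n$ target qubits. If each of $0^n$ and $1^n$ occurs with probability at least $\alpha$, then*
$$\alpha^{3/2}n\le\log(2w)\,(K_2s)^{\lfloor d/2\rfloor}.$$

By Section 2.3, synthesizing a nekomata or cat state with any fixed squared fidelity above $1/2$ therefore requires $w=\Omega(n^{1/\lfloor d/2\rfloor}/\log^2n)$, where the constant depends on the fidelity.

*Proof.* Put $k=\lfloor d/2\rfloor$. Write the output as $LW|\phi\rangle$, where $W$ is a product of $2k$ layers and $\phi$ is a one-layer state. Let $\mathcal N(A)$ be the standard deviation of $A$ in $\phi$. This is a seminorm, equal to $\|P^\perp AP\|$ for $P=|\phi\rangle\langle\phi|$.

For a separated $m$-sum $A$, use $\mathcal N(A)\le m$ when $m\le\log(2w)$, and use Lemma 3.4(b) otherwise. In both cases
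$$\mathcal N(A)=O\big((\log2w)^{1/3}m^{2/3}\big).$$
Apply Corollary 3.3 to $W^\dagger$ and $L^\dagger(\sum_jZ_j)L$, where $j$ ranges over the targets. It shows that the standard deviation of $\sum_jZ_j$ in the output is
$$O\big((\log2w)^{1/3}(Ks^{1/3})^kn^{2/3}\big).$$
If the mean is $\mu$, the variance is at least $\alpha(n-\mu)^2+\alpha(n+\mu)^2\ge2\alpha n^2$. Comparing the two bounds proves the theorem. ∎

### 3.4 Variance of one-layer states

We first treat a single gate. The terms may also act on other qubits in an arbitrary entangled state, which will let us sum over the gates of a layer.

**Lemma 3.7.** *Let $\theta,\eta$ be product states on a set $J$ of qubits, and put $|\psi\rangle=(I-2|\eta\rangle\langle\eta|)|\theta\rangle$. Let $P=|\psi\rangle\langle\psi|\otimes I$, and let $\Psi=\psi\otimes\xi$ for a unit vector $\xi$. For every $m$-sum $\sum_iA_i$ and every $\lambda\ge0$,*
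$$\Big\|P^\perp\sum_iA_i\Psi\Big\|^2\le(8\lambda+12)\sum_i\|P^\perp A_i\Psi\|^2+2304\,m^2(2/3)^\lambda.$$

*Proof.* Let $S_i$ be the support of $A_i$, and put $J_i=S_i\cap J$. Terms with $J_i=\varnothing$ contribute nothing, so we discard them.

The reduced state $\rho_i$ of $\psi$ on $J_i$ has rank at most two. Let $e_i$ be a top eigenvector, whose eigenvalue is at least $1/2$. Define
$$Q_i=I-|e_i\rangle\langle e_i|,\qquad N=\sum_iQ_i.$$

**Few excitations.** Let $\theta_i,\eta_i$ be the factors of $\theta,\eta$ on $J_i$. Put $a=\langle\eta|\theta\rangle$, $\gamma_i=1-|\langle\theta_i|\eta_i\rangle|^2$, and $\Gamma=\sum_i\gamma_i$. Then $|a|^2\le e^{-\Gamma}$.

Since $\rho_i\le I-Q_i/2$ and $\psi=\theta-2a\eta$,
$$\langle\theta|Q_i|\theta\rangle\le2\big(1-\langle\theta_i|\rho_i|\theta_i\rangle\big)=8|a|^2\gamma_i.$$
Hence $\langle\theta|N|\theta\rangle\le8\Gamma e^{-\Gamma}\le3$. The triangle inequality for trace distance gives $\langle\eta|Q_i|\eta\rangle\le2\langle\theta|Q_i|\theta\rangle+2\gamma_i$, so $\langle\eta|N|\eta\rangle\le6+2\Gamma$.

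In a product state, $N$ is a sum of independent bits, and so $\mathbb E(3/2)^N\le e^{\mathbb EN/2}$. Therefore
$$\|(3/2)^{N/2}\psi\|\le e^{3/4}+2e^{-\Gamma/2}e^{(3+\Gamma)/2}<12.$$
By Markov's inequality,
$$\tau:=\Pr\nolimits_\psi[N>\lambda]\le144\,(2/3)^\lambda. \tag{2}$$

**Centering.** Put $\widetilde A_i=A_i-\langle e_i|A_i|e_i\rangle$, where the subtracted operator acts on $S_i\setminus J$. Then
$$\|\widetilde A_i\|\le2,\qquad Q_i^\perp\widetilde A_iQ_i^\perp=0,\qquad P^\perp\widetilde A_i\Psi=P^\perp A_i\Psi.$$
Because $Q_i$ commutes with $\rho_i$, cross terms between $Q_i\psi$ and $Q_i^\perp\psi$ vanish for operators on $S_i$. Thus
$$\|\widetilde A_i\Psi\|^2=\|\widetilde A_iQ_i\Psi\|^2+\|\widetilde A_iQ_i^\perp\Psi\|^2,\qquad P\widetilde A_i\Psi=PQ_i\widetilde A_iQ_i\Psi. \tag{3}$$
Since $\|PQ_i\|^2\le1/2$, it follows that $\|P\widetilde A_i\Psi\|^2\le\frac12\|\widetilde A_i\Psi\|^2$. Consequently,
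$$\sigma:=\sum_i\|\widetilde A_i\Psi\|^2\le2\sum_i\|P^\perp A_i\Psi\|^2. \tag{4}$$

**Terms that end in an excitation.** Let $Y_i$ act on $S_i$, with $\|Y_i\|\le2$. Cauchy–Schwarz in each joint eigenspace of the $Q_i$ gives the first inequality in
$$\Big\|\sum_iQ_iY_i\Psi\Big\|^2\le\sum_i\|N^{1/2}Y_i\Psi\|^2\le(\lambda+1)\sum_i\|Y_i\Psi\|^2+4m^2\tau. \tag{5}$$
For the second, use $N\le\lambda+1+m\,\mathbf 1\{N-Q_i>\lambda\}$. This indicator commutes with $Y_i$ and has probability at most $\tau$ in $\Psi$.

**Terms that remove an excitation.** Write $\widetilde A_i=Q_i\widetilde A_i+B_i$, where $B_i=Q_i^\perp\widetilde A_i$. Then $B_i^\dagger=Q_i\widetilde A_iQ_i^\perp$. Apply (5) with $Y_i=\widetilde A_i$, and again with $Y_i=\widetilde A_iQ_i^\perp$. By (3), both $\|\sum_iQ_i\widetilde A_i\Psi\|^2$ and $\|\sum_iB_i^\dagger\Psi\|^2$ are at most $(\lambda+1)\sigma+4m^2\tau$.

For $i\ne j$, the operators $B_i^\dagger$ and $B_j$ commute. Hence
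$$\Big\|\sum_iB_i\Psi\Big\|^2-\Big\|\sum_iB_i^\dagger\Psi\Big\|^2=\sum_i\big(\|B_i\Psi\|^2-\|B_i^\dagger\Psi\|^2\big)\le\sigma.$$
Combining the two kinds of terms gives
$$\Big\|\sum_i\widetilde A_i\Psi\Big\|^2\le(4\lambda+6)\sigma+16m^2\tau.$$
The lemma follows from (2) and (4). ∎

*Proof of Lemma 3.4.* Write $\psi=\bigotimes_j\psi_j$, with one factor for each gate and one for each remaining qubit. Let $P_j$ project onto $\psi_j$, and put $P_{<j}=\prod_{l<j}P_l$. Then $P^\perp=\sum_jP_{<j}P_j^\perp$ is a sum of orthogonal projectors.

Fix a unit vector $\Psi$ in the range of $P$, and put $v_{ij}=P_{<j}P_j^\perp H_i\Psi$. We have
$$\|P^\perp H\Psi\|^2=\sum_j\Big\|\sum_iv_{ij}\Big\|^2,\qquad\sum_j\|v_{ij}\|^2\le1. \tag{6}$$
If factor $j$ does not meet $S_i$, then $v_{ij}=0$. So a factor meeting at most one support satisfies $\|\sum_iv_{ij}\|^2=\sum_i\|v_{ij}\|^2$. For a product state this covers every factor, and (6) proves (a).

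For (b), consider a factor $j$ that meets at least two supports. The operators $A_i=\langle\psi_{<j}|H_i|\psi_{<j}\rangle$ form an $m$-sum on the remaining qubits. For a unit vector $\xi$ independent of $i$,
$$v_{ij}=\psi_{<j}\otimes P_j^\perp A_i(\psi_j\otimes\xi).$$
Lemma 3.7 therefore gives
$$\Big\|\sum_iv_{ij}\Big\|^2\le(8\lambda+12)\sum_i\|v_{ij}\|^2+2304\,m^2(2/3)^\lambda.$$

There are at most $wm$ such factors. If $H$ is separated, each is a horizontal gate crossing one of at most $m$ cuts, and at most $w$ gates cross any cut. If $H$ is columnar, its supports contain at most $wm$ qubits in total.

Take $\lambda=2\log(2wm^2)$, so that $(2/3)^\lambda\le1/(wm^2)$. Summing over $j$ and using (6) gives $\|P^\perp H\Psi\|^2\le(8\lambda+12)m+2304m$. ∎

### 3.5 Commuting reflections

The triangle inequality would charge a factor $w$ for $w$ reflections. The next lemma reduces this to $O(\sqrt w)$, using the weights of [Bel15, Section 3].

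**Lemma 3.8.** *Let $P_1,\dots,P_w$ be commuting projectors, and put $P_T=\prod_{r\in T}P_r$ for $T\subseteq[w]$. If $H$ is Hermitian and $\|P_T^\perp HP_T\|\le\mu$ for all $T$, then*
$$\Big\|\Big[\prod_r(I-2P_r),H\Big]\Big\|\le2\pi\sqrt w\,\mu.$$

*Proof.* For $A\subseteq[w]$, put $E_A=\prod_{r\in A}P_r^\perp\prod_{r\notin A}P_r$. Then $P_T=\sum_{A\cap T=\varnothing}E_A$. For $0<t<1$, define
$$Q_T=\sum_{|A\cap T|=1}E_A\le P_T^\perp,\qquad\Lambda_t=\sum_A(1-t)^{-|A|/2}E_A.$$
Let $T$ contain each index independently with probability $t$, and set
$$Y=\frac12\int_0^1\mathbb E_T\big[\Lambda_tQ_THP_T\Lambda_t\big]\frac{dt}t.$$

The probability that $|A\cap T|=1$ and $B\cap T=\varnothing$ is $|A\setminus B|\,t(1-t)^{|A\cup B|-1}$. Thus $E_AYE_A=0$. For $A\ne B$,
$$E_AYE_B=\frac{|A\setminus B|}2\int_0^1(1-t)^{|A\triangle B|/2-1}dt\;E_AHE_B=\frac{|A\setminus B|}{|A\triangle B|}\,E_AHE_B.$$
Adding the adjoint gives $Y+Y^\dagger=H-\sum_AE_AHE_A$.

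For unit vectors $u,v$,
$$\mathbb E_T\|P_T\Lambda_tu\|^2=1,\qquad\mathbb E_T\|Q_T\Lambda_tv\|^2=\frac t{1-t}\sum_A|A|\,\|E_Av\|^2\le\frac{wt}{1-t}.$$
Since $\|Q_THP_T\|\le\mu$, Cauchy–Schwarz yields
$$|\langle v|Y|u\rangle|\le\frac{\mu\sqrt w}2\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\frac\pi2\sqrt w\,\mu.$$
The product of reflections commutes with $\sum_AE_AHE_A$. Its commutator with $H$ therefore has norm at most $2\|Y+Y^\dagger\|\le2\pi\sqrt w\,\mu$. ∎

### 3.6 Growth through two layers

**Lemma 3.9** (One cut). *Let $H$ be a separated or columnar $m$-sum, and let $U_1,U_2$ be layers of horizontal gates. Fix a cut between two consecutive columns, and obtain $U_j'$ from $U_j$ by deleting the gates that cross it. Then*
$$\|U_2U_1HU_1U_2-U_2'U_1'HU_1'U_2'\|=O\big(\sqrt{wm\log(2wm)}\big).$$

*Proof.* Call a unitary a *row product* if it equals $\prod_r(I-2P_r)$, where each $P_r$ projects onto a one-layer state within row $r$. Some rows may be absent. Every $P_T$ then projects onto a one-layer state. By Lemmas 3.4(b) and 3.8, every row product $G$ satisfies
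$$\|[G,H]\|=O\big(\sqrt{wm\log(2wm)}\big). \tag{7}$$

Write $U_j=U_j'G_j$. Each $G_j$ has at most one gate per row, so it is a row product. The norm to be bounded equals
$$\|G_2U_1'G_1HG_1U_1'G_2-U_1'HU_1'\|\le\|[G_1,H]\|+\|[U_1'G_2U_1',H]\|.$$

Consider the gates of $U_1'$ that meet a gate of $G_2$ without being contained in it. Since supports are intervals, each row has at most two of them. Their product is therefore $G_3G_4$ for row products $G_3,G_4$.

Write $U_1'=G_3G_4U_1''$. Every gate of $U_1''$ lies inside a gate of $G_2$ or avoids all of them. Hence $G_5=U_1''G_2U_1''$ is a row product, and
$$U_1'G_2U_1'=G_3G_4G_5G_4G_3.$$
The Leibniz rule now bounds the norm by six commutators of the form (7). ∎

*Proof of Lemma 3.2.* Put $V=U_2^{\mathrm h}U_1^{\mathrm h}$, so that $U_2U_1=U_2^{\mathrm v}VU_1^{\mathrm v}$. Conjugation by vertical gates maps separated $m$-sums to separated $m$-sums. Hence $\mathcal N'(A)=\mathcal N(U_2^{\mathrm v}AU_2^{\mathrm v})$ is $\kappa$-bounded.

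**The horizontal layers.** We claim that every separated or columnar $m$-sum $H$ satisfies
$$\mathcal N'(VHV^\dagger)=O(s^{1/3}\kappa\,m^{2/3}). \tag{8}$$
If $m\le s$, regard $VHV^\dagger$ as one term of norm at most $m\le s^{1/3}m^{2/3}$. This proves (8) in that case.

Suppose $m>s$. Partition the columns into consecutive groups without splitting any term, closing a group as soon as it holds at least $s$ terms. A column meets at most $w\le s$ terms, so each group holds at most $2s$. There are at most $2m/s$ groups. Append empty groups to make their number a power of two, at most $4m/s$, and arrange them as the leaves of a binary tree.

For a node $B$, let $H_B$ be the sum of the terms in its columns. Let $V_B$ be obtained from $V$ by keeping only the gates contained in those columns, and put $\widehat H_B=V_BH_BV_B^\dagger$. Define $\Delta_B=\widehat H_B$ at a leaf. At a node with children $B',B''$, define
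$$\Delta_B=\widehat H_B-\widehat H_{B'}-\widehat H_{B''}.$$
Each $\Delta_B$ is Hermitian and supported on the columns of $B$, and telescoping gives $VHV^\dagger=\sum_B\Delta_B$.

A node at height $t$ holds at most $2^{t+1}s$ terms. At a leaf, $\|\Delta_B\|\le2s$. At any other node, apply Lemma 3.9 to $H_B$, the two layers of $V_B$, and the cut between $B'$ and $B''$. Since $\log(2^{t+2}ws)=O((t+1)\log2w)$, at every height we obtain
$$\|\Delta_B\|=O\big(s\sqrt{(t+1)2^t}\big).$$
There are at most $4m/(2^ts)$ nodes at height $t$, and their column intervals are disjoint. Therefore
$$\mathcal N'(VHV^\dagger)\le\kappa\sum_{t\ge0}O\big(s\sqrt{(t+1)2^t}\big)\Big(\frac{4m}{2^ts}\Big)^{2/3}=O(s^{1/3}\kappa\,m^{2/3})\sum_{t\ge0}\sqrt{t+1}\,2^{-t/6}.$$
The series converges, proving (8).

**The first vertical layer.** If $H$ is separated, then so is $U_1^{\mathrm v}HU_1^{\mathrm v}$, and (8) finishes the proof.

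If $H$ has single-qubit terms, it is columnar. For each gate $R$ of $U_1^{\mathrm v}$, let $H_R$ be the sum of the $m_R$ terms in its support. Then
$$U_1^{\mathrm v}HU_1^{\mathrm v}=H+\sum_R(RH_RR-H_R).$$
By Lemma 3.4(a), the summand for $R$ has norm at most $2\sqrt{m_R}$. The summands with $2^j\le m_R<2^{j+1}$ thus form $3\cdot2^{j/2}$ times a columnar $(m/2^j)$-sum. Apply (8) to $H$ and to each of these sums. The total is
$$O(s^{1/3}\kappa\,m^{2/3})\Big(1+3\sum_{j\ge0}2^{-j/6}\Big),$$
as required. ∎

## 4 Synthesis in 2D-QAC

We first simulate a small gate set on a tree, and then give circuits on that tree.

### 4.1 A tree of encoded qubits

Fix integers $b\ge2$ and $k\ge1$. Take a complete $b$-ary tree with leaves at level $0$ and root at level $k$. Add an *output node* at level $k+1$, whose only child is the root. Nodes at levels $1,\dots,k$ are *internal*.

A *tree circuit* has one qubit per node, and its internal nodes start in $|0\rangle$. Each layer applies one of the following:

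- Hadamard gates on any set of internal nodes;
- the *edge gate* $I-2|00\rangle\langle00|$ on any set of edges, which may share endpoints.

One-qubit gates on the leaves and the output node are free.

**Lemma 4.1.** *Let $0<\varepsilon<1/2$. A tree circuit with at most $3b^k$ edge gates can be simulated at the same depth by a 2D-QAC circuit of width $kb+1$ and length $\exp(O(b\log(b^k/\varepsilon)))$, with ancillas initialized to zero. The leaves and the output node are physical qubits. The final state is within Euclidean distance $\varepsilon$ of an encoding of the ideal state, in which $|0\rangle$ is encoded by zeros.*

*Proof.* **Encoding.** Put $\delta_0=(\varepsilon/(17b^k))^2$ and $\ell=\lceil\delta_0^{-(b+1)}\rceil$. Choose $q\in(0,1/2)$ with $(1-2q)^\ell=2^{-1/2}$, and put $\delta=q^{1/(b+1)}$. Then $\ell q\le(\ln2)/4$, so $\delta\le\delta_0$.

An internal node is a block of $(b+1)\times\ell$ qubits. Let $F$ apply, in each of its $\ell$ columns, the reflection about
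$$|\eta\rangle=\big(\sqrt\delta\,|0\rangle+\sqrt{1-\delta}\,|1\rangle\big)^{\otimes(b+1)}.$$
Let $|\bar0\rangle$ be the all-zero state of the block. We have $F^2=I$ and $\langle\bar0|F|\bar0\rangle=(1-2q)^\ell=2^{-1/2}$. Hence
$$|\bar1\rangle=\sqrt2\,F|\bar0\rangle-|\bar0\rangle$$
is a unit vector orthogonal to $|\bar0\rangle$, and $F$ acts on their span exactly as a Hadamard gate.

Let $\Pi_r$ project onto row $r$ of the block being zero, so that $\Pi_r|\bar0\rangle=|\bar0\rangle$. In $F|\bar0\rangle$, each column is in the state $|0^{b+1}\rangle-2\sqrt q\,|\eta\rangle$. The probability that this column is nonzero but has a zero in row $r$ is at most $4q\delta$. A union bound gives
$$\|\Pi_r|\bar1\rangle\|^2\le2\ell\cdot4q\delta\le2\delta.$$
Thus every $\Pi_r$ acts on the encoded qubit as $|\bar0\rangle\langle\bar0|$, up to error $\sqrt{2\delta}$.

We implement an edge gate by $I-2\Pi\otimes\Pi'$, where $\Pi$ and $\Pi'$ test one row of each endpoint. For a physical endpoint, the test is $|0\rangle\langle0|$. On encoded states, this gate has error at most $4\sqrt{2\delta}$. Replacing the gates one at a time gives total error at most $12\sqrt2\,b^k\sqrt\delta\le\varepsilon$.

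**Layout.** Label the rows $(j,r)$, for $j\in[k]$ and $r\in[b]$, in lexicographic order. Add a last row $(k+1,1)$.

Give each internal node $\ell$ consecutive columns, and each other node one column. Arrange the nodes in post-order, so that each subtree occupies consecutive columns with its root last. Within its own columns, a node uses the following rows:

- a leaf that is an $r$-th child uses row $(1,r)$;
- an internal node at level $j$ that is an $r$-th child uses rows $(j,1),\dots,(j,b)$ and $(j+1,r)$;
- the output node uses row $(k+1,1)$.

All other cells are *idle* and start in $|0\rangle$. A gate may pass through an idle cell by including the factor $|0\rangle$ in the product state that it reflects about. This leaves the idle cell unchanged and does not alter the action on the other cells. In this way, $F$ is one layer of vertical interval gates, and different nodes use different columns.

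Consider the edge between a level-$j$ node $u$ and its $r$-th child $v$. Implement its gate as the reflection about zero on row $(j,r)$, from the first column of $v$ to the last column of $u$. The columns in between belong to the subtrees of later siblings of $v$. None of their nodes uses row $(j,r)$, so the intermediate cells are idle.

Two edges assigned to the same row have different parents at the same level, and so they lie in disjoint subtrees. All edge intervals are therefore pairwise disjoint, and any set of edge gates is a legal layer. The length is at most $2b^k\ell$. ∎

Both constructions below use one observation. Apply a Hadamard to $u$, the edge gate on $uv$, and another Hadamard to $u$. This applies $-X$ to $u$ when $v$ is $|0\rangle$, and does nothing when $v$ is $|1\rangle$. We call it a *flip of $u$ by $v$*. Flips of $u$ by several neighbors can share the same two Hadamards and the same edge layer.

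### 4.2 Boolean functions

**Theorem 4.2.** *Let $n\ge2$, $k\ge1$, and $0<\varepsilon<1/2$. A 2D-QAC circuit of depth $2k+2$ and width $k\lceil n^{1/k}\rceil+1$, with zero ancillas, computes PARITY with error at most $\varepsilon$ on every input. With advice, depth $2k+1$ suffices. For fixed $k$ and $\varepsilon$, the length is $\exp(O_{k,\varepsilon}(n^{1/k}\log n))$.*

*Proof.* Take $b=\lceil n^{1/k}\rceil$. Place the inputs on $n$ leaves, and set all other nodes to zero.

For $j=1,\dots,k+1$, flip each level-$j$ node by all of its children, with the edge gates in layer $2j$. For $j\le k$, its Hadamards go in layers $2j-1$ and $2j+1$. The Hadamards on the output node are free. The children have received their last Hadamard before layer $2j$, so the schedule is valid and has depth $2k+2$.

Up to a sign, each node ends in the basis state recording the parity of the number of its zero children. By induction, the output node holds the parity of the input plus a fixed bit. A one-qubit gate removes that bit. There are at most $2b^k$ edge gates, so Lemma 4.1 applies.

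The first layer acts only on ancillas. Supplying its result as advice saves that layer. ∎

### 4.3 States

**Theorem 4.3.** *Let $n\ge2$, $k\ge1$, and $0<\varepsilon<1/2$. Starting from the all-zero state, 2D-QAC circuits of width $k\lceil n^{1/k}\rceil+1$ synthesize the following to within Euclidean distance $\varepsilon$:*

*(a) an $n$-nekomata, at depth $2k$;*

*(b) the $n$-qubit cat state with all ancillas returned to zero, at depth $2k+3$.*

*Proof.* Take $b=\lceil n^{1/k}\rceil$, and use only the first $n$ leaves and their internal ancestors.

**(a)** Apply a Hadamard to the root in layer 1. For $i=1,\dots,k$, flip each node at distance $i$ from the root by its parent. The edge gates go in layer $2i$, and the Hadamards go in layers $2i-1$ and $2i+1$. For the leaves, the Hadamards are free, so the depth is $2k$.

In each branch of the root, every other node holds the negation of its parent's value. The leaves therefore agree within a branch and differ between the two branches. The ideal state is a nekomata.

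**(b)** In addition, flip each internal node by its first child. For a node at distance $i$ from the root, put this edge gate in layer $2i+4$, and the Hadamards in layers $2i+3$ and $2i+5$.

By layer $2i+2$, the node has finished serving as a control, both for its children and for its parent. During layer $2i+4$, its first child holds the negation of its value. The flip therefore resets the node to zero in both branches, up to a sign.

The last layer is $2k+3$. A one-qubit gate on a leaf corrects the relative sign of the branches. There are at most $3b^k$ edge gates, so Lemma 4.1 applies to both parts. ∎

**Corollary 4.4.** *Fix $0<\tau<1$ with $1/\tau$ not an integer, and put $k=\lceil1/\tau\rceil$. At width $\lfloor n^\tau\rfloor$, with zero ancillas, the following hold for all large $n$.*

- *The least depth for synthesizing an $n$-nekomata with any fixed squared fidelity in $(1/2,1)$ is exactly $2k$.*
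- *The least depth for computing PARITY with bounded error is between $2k$ and $2k+2$.*

*Proof.* Since $1/k<\tau$, the circuits of Theorems 4.2 and 4.3 fit in the given width. At depth at most $2k-1$, Theorems 3.5 and 3.6 give $n\le\widetilde O(n^{\tau(k-1)})$. This fails for large $n$, because $\tau(k-1)<1$. ∎
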